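\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Plain spheres and bridge number]{A Planar Proof that the Plain Sphere Number Equals the Bridge Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC codes: 57K10, 57M05.}

\begin{document}

\maketitle

\begin{abstract}
Let $L$ be a link in $S^3$. Blair, Kjuchukova and Pfaff showed that the plain sphere number of $L$ is equal to its bridge number. We give a short proof by rerouting underpasses in a diagram. The seeds of any plain sphere coloring stay where they are and become the overpasses of a bridge diagram of $L$. The argument uses only elementary plane topology, and it also reproves the equality of the Wirtinger and bridge numbers.
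\end{abstract}

\section{Introduction}

We give an elementary proof of a recent characterization of the bridge number $\beta(L)$ of a link $L$. Its background is the Meridional Rank Conjecture of Cappell and Shaneson~\cite[Problem 1.11]{Kirby}, which predicts that $\pi_1(S^3\setminus L)$ cannot be generated by fewer than $\beta(L)$ meridians. The conjecture is known for many families of links; see for instance~\cite{RZ,BBK}.

One can test the conjecture by restricting the relations that may be used to show that a set of meridians generates. Allowing only successive Wirtinger relations in a diagram leads to the \emph{Wirtinger number} $\omega(L)$, which Blair, Kjuchukova, Velazquez and Villanueva~\cite{BKVV} proved equal to $\beta(L)$. Blair, Kjuchukova and Pfaff~\cite{BKP} allow more. Any circle in the plane transverse to a diagram is the equator of a \emph{plain sphere}, and this sphere gives a relation among the meridians of the strands that the circle crosses. If a strand is crossed just once, the relation can be solved for its meridian. The least number of Wirtinger meridians from which all the others can be obtained in this way, in some diagram of $L$, is the \emph{plain sphere number} $\rho(L)$ (Definition~\ref{def:rho}).

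\begin{theorem}[Blair--Kjuchukova--Pfaff]\label{thm:main}
Every link $L\subset S^3$ satisfies $\rho(L)=\beta(L)$.
\end{theorem}

The original proof, as given in the arXiv version of~\cite{BKP}, converts a plain sphere coloring into a Wirtinger coloring. It makes the circles disjoint, standardizes the innermost ones, and pulls the seeds out of the disks they bound. It then removes nested circles by recognizing and redrawing rational tangles, using results of~\cite{BKO} and~\cite{Schultens}, and finally applies~\cite{BKVV}. Our proof needs none of these steps or results. We go through the strands in the reverse of the order in which they were colored and remove their crossings one at a time, always by the same move (Lemma~\ref{lem:key}). When only the seeds have crossings left, they are the overpasses of a bridge diagram.

The move is of a familiar kind. Rerouting an underpass is classical; see for example~\cite[Section 2]{CL}. Removing an intersection point by a detour around a circle that meets the obstacle once is standard for Heegaard and bridge surfaces, as in Scharlemann and Tomova~\cite[Section 3]{ST}. Musick's ``underpass avoidance''~\cite{Musick} is a diagrammatic version, in which the detour encircles one bridge. Replacing a coloring circle by one that misses the others is the idea of~\cite[Lemma 3.1]{BKP}. What we add is the observation that a coloring sequence, read backwards, supplies every detour needed, and that each detour can be kept away from the circles still to be used.

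Section~\ref{sec:prelim} contains the definitions and two standard moves. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:example} gives an example.

\section{Preliminaries}\label{sec:prelim}

Links are tame, and curves in the plane are piecewise linear. The \emph{bridge number} $\beta(L)$ is the least number of local maxima of a generic height function on a link isotopic to $L$. A diagram is drawn with a short gap in the lower branch at each crossing, and the connected pieces of the drawing are its \emph{strands}. The next two definitions restate those of~\cite{BKVV,BKP}, with the strands numbered in the order in which they are colored.

\begin{definition}\label{def:color}
A diagram $D$ is \emph{plain sphere $k$-colorable} if its strands can be numbered $s_1,\dots,s_n$ so that for each $j>k$ there is an embedded circle $\gamma_j$ in the plane such that:
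\begin{enumerate}
\item $\gamma_j$ is transverse to $D$ and misses small neighborhoods of the crossings, which contain the gaps;
\item $\gamma_j$ meets $s_j$ in exactly one point and misses $s_{j+1},\dots,s_n$.
\end{enumerate}
We call $s_1,\dots,s_k$ the \emph{seeds} and the circles $\gamma_j$ the \emph{loops}. Different loops may intersect. If every loop can be taken to be a small circle around a crossing, then $D$ is \emph{Wirtinger $k$-colorable}.
\end{definition}

\begin{definition}\label{def:rho}
The \emph{plain sphere number} $\rho(L)$ is the least $k$ for which some diagram of $L$ is plain sphere $k$-colorable. The \emph{Wirtinger number} $\omega(L)$ is defined in the same way from Wirtinger colorings. In particular, $\rho(L)\le\omega(L)$.
\end{definition}

\begin{definition}\label{def:bridge}
A \emph{bridge diagram} consists of $n$ disjoint embedded arcs in the plane, the \emph{overpasses}, and another $n$ disjoint embedded arcs, the \emph{underpasses}. The two families have the same set of $2n$ endpoints. Otherwise they meet transversely in finitely many points, the \emph{crossings}. The diagram represents the link in $\mathbb R^2\times\mathbb R$ obtained by placing the overpasses at height $1$, the underpasses at height $-1$, and a vertical segment between these heights at each endpoint.
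\end{definition}

Bending each horizontal arc so that it has a single extremum shows that such a link has bridge number at most $n$. The following two moves do not change the link type.

\smallskip
\noindent\emph{Rerouting.} An underpass $u$ may be replaced by any embedded arc $u'$ that has the same endpoints, misses the other underpasses, and is transverse to the overpasses. Indeed, lower $u$ to height $-2$, lengthening its two vertical segments. Nothing else reaches this plane, and any two arcs in a plane with the same endpoints are isotopic relative to those endpoints. So we can move $u$ to $u'$ there and raise it back to height $-1$.

\smallskip
\noindent\emph{Lowering.} An overpass $s$ that contains no crossing may be pushed down to height $-1$ across the rectangle $s\times[-1,1]$, which meets the link only in its top and its two vertical sides.

\section{Proof}\label{sec:proof}

The main task is to prove $\beta(L)\le\rho(L)$. Fix a plain sphere $k$-coloring of a diagram $D$ of $L$, with the notation of Definition~\ref{def:color}. We will reroute underpasses until every strand other than the seeds can be lowered.

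\begin{lemma}\label{lem:seed}
Every component of $L$ contains a seed.
\end{lemma}

\begin{proof}
Let $s_j$ be the lowest-numbered strand of a component. If $j>k$, then $\gamma_j$ crosses the projection of that component exactly once. This contradicts the Jordan curve theorem.
\end{proof}

Regard $D$ as a bridge diagram whose overpasses are the strands and whose underpasses are the short arcs filling the gaps. If a strand is a closed curve, it is a seed by Lemma~\ref{lem:seed}; we make it an arc by declaring a short piece of it, away from the crossings and loops, to be an underpass. From now on the overpasses $s_i$ and the loops $\gamma_i$ stay fixed, and only the underpasses change. For $i>k$, consider the plane graph
\[
U_i=(\text{all underpasses})\cup s_i\cup s_{i+1}\cup\dots\cup s_n .
\]
Call $\gamma_i$ \emph{valid} if it misses all the underpasses. Initially every loop is valid. A valid loop $\gamma_i$ meets $U_i$ only at the point where it crosses $s_i$, and it misses $U_j$ for every $j>i$.

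\begin{lemma}\label{lem:key}
Let $j>k$. Suppose that $\gamma_{k+1},\dots,\gamma_j$ are valid and that $s_j$ contains a crossing. Then one underpass can be rerouted so that these loops remain valid, $s_j$ has one crossing fewer, and $s_{j+1},\dots,s_n$ gain no crossings.
\end{lemma}

\begin{proof}
See Figure~\ref{fig:move}. Let $x$ be the point $\gamma_j\cap s_j$. Choose a crossing $p$ on $s_j$ such that the subarc $[p,x]$ of $s_j$ contains no other crossing, and let $u$ be the underpass through $p$.

Let $C$ be the part of $U_j$ lying on the same side of $\gamma_j$ as $p$, with the open arc $(p,x)$ deleted. Since $\gamma_j$ meets $U_j$ only at $x$, the set $C$ is a compact graph, joined to the rest of $U_j$ only by the arc $[p,x]$. It misses $\gamma_j$ by construction, and it misses the earlier loops because $U_j$ does. A thin regular neighborhood $N$ of $C$ therefore misses $\gamma_{k+1},\dots,\gamma_j$, and $\partial N$ meets $U_j$ in exactly one point $z$, which lies in $(p,x)$. Let $\delta$ be the circle of $\partial N$ through $z$. Note that $\delta$ misses every underpass, including $u$.

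Let $u'$ be the band sum of $u$ and $\delta$ along $[p,z]$. That is, delete a short arc of $u$ around $p$ and a short arc of $\delta$ around $z$, and join the loose ends by two arcs parallel to $[p,z]$, one on each side of $s_j$. Then $u'$ is an embedded arc with the same endpoints as $u$. It avoids $p$, and its new part misses both $U_j$ and the loops $\gamma_{k+1},\dots,\gamma_j$. In particular, $u'$ misses the other underpasses. After a small perturbation making it transverse to $s_1,\dots,s_{j-1}$, it is the required rerouting of $u$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.78,
  under/.style={blue,thick},
  over/.style={line width=1.6pt,preaction={draw=white,line width=4pt}},
  early/.style={black!35,line width=1.6pt,preaction={draw=white,line width=4pt}}]

\draw[under] (0,-1.2)--(0,1.2);
\draw[under] (-2.4,0)--(-1.2,0);
\draw[over] (-1.2,0)--(3,0);
\draw[early] (0,1.2)--(0,2.7);
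\draw[early] (0,-1.2)--(0,-2.7);
\draw[early] (-2.4,0)--(-3.8,0);
\draw[early] (-1.8,-2.7)--(-1.8,2.7);
\draw[dashed,rounded corners=3pt]
 (0.45,1.55)--(-0.45,1.55)--(-0.45,0.4)--(-2.75,0.4)--(-2.75,-0.4)
 --(-0.45,-0.4)--(-0.45,-1.55)--(0.45,-1.55)--cycle;
\draw (-0.7,0) ellipse (2.6 and 2.3);
\foreach \q in {(0,1.2),(0,-1.2),(-1.2,0),(-2.4,0)} {\fill \q circle (2.2pt);}
\node at (-0.2,-0.28) {$p$};
\node at (0.66,-0.25) {$z$};
\node at (2.1,-0.25) {$x$};
\node[blue] at (0.2,0.7) {$u$};
\node at (0.72,1.1) {$\delta$};
\node at (2.7,0.32) {$s_j$};
\node at (1.6,1.75) {$\gamma_j$};

\draw[->,thick] (3.5,0)--(4.4,0);

\begin{scope}[xshift=8.7cm]
\draw[under,rounded corners=2pt]
 (0,1.2)--(0,0.2)--(0.45,0.2)--(0.45,1.55)--(-0.45,1.55)--(-0.45,0.4)
 --(-2.75,0.4)--(-2.75,-0.4)--(-0.45,-0.4)--(-0.45,-1.55)--(0.45,-1.55)
 --(0.45,-0.2)--(0,-0.2)--(0,-1.2);
\draw[under] (-2.4,0)--(-1.2,0);
\draw[over] (-1.2,0)--(3,0);
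\draw[early] (0,1.2)--(0,2.7);
\draw[early] (0,-1.2)--(0,-2.7);
\draw[early] (-2.4,0)--(-3.8,0);
\draw[early] (-1.8,-2.7)--(-1.8,2.7);
\draw (-0.7,0) ellipse (2.6 and 2.3);
\foreach \q in {(0,1.2),(0,-1.2),(-1.2,0),(-2.4,0)} {\fill \q circle (2.2pt);}
\node[blue] at (0.8,1.1) {$u'$};
\node at (2.7,0.32) {$s_j$};
\node at (1.6,1.75) {$\gamma_j$};
\end{scope}
\end{tikzpicture}
\caption{The move of Lemma~\ref{lem:key}. Underpasses are blue, and overpasses numbered below $j$ are gray. The dashed circle $\delta$ follows the graph $C$, which may be arbitrarily complicated. All new crossings are on gray arcs.}
\label{fig:move}
\end{figure}

\begin{corollary}\label{cor:bridge}
The seeds $s_1,\dots,s_k$ are the overpasses of a bridge diagram of $L$. In particular, $\beta(L)\le k$.
\end{corollary}

\begin{proof}
For $j=n,n-1,\dots,k+1$ in turn, apply Lemma~\ref{lem:key} until $s_j$ contains no crossing. Throughout stage $j$, the loops $\gamma_{k+1},\dots,\gamma_j$ remain valid and the overpasses already cleared remain clear. At the end, none of $s_{k+1},\dots,s_n$ contains a crossing.

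The union of these arcs with the underpasses is now an embedded compact $1$-manifold in the plane, whose boundary consists of the $2k$ endpoints of the seeds. It has no closed component, by Lemma~\ref{lem:seed}, so it consists of $k$ disjoint arcs. Lowering $s_{k+1},\dots,s_n$ gives a bridge diagram of $L$ with these $k$ arcs as underpasses and the seeds as overpasses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:bridge} gives $\beta(L)\le\rho(L)$, and $\rho(L)\le\omega(L)$ by definition. It remains to recall the easy inequality $\omega(L)\le\beta(L)$ from~\cite{BKVV}.

Take a generic diagram of $L$ on which the $y$-coordinate has $\beta(L)$ local maxima. Let the seeds be the strands containing these maxima, and number the remaining strands in decreasing order of their highest points. The highest point of a non-seed strand $s$ is an endpoint, lying just below a crossing $c$. The overstrand and the other understrand at $c$ both reach above $c$, so they precede $s$ in the numbering. Hence a small circle around $c$ is a loop for $s$, and $\omega(L)\le\beta(L)$.

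We conclude that $\rho(L)=\omega(L)=\beta(L)$.
\end{proof}

\section{Example}\label{sec:example}

Take the three-crossing diagram of the trefoil with seeds $s_1,s_2$, and let $\gamma_3$ be a small circle around the crossing at one end of $s_3$. The strand $s_3$ passes over one underpass $u$. The graph $C$ consists of $u$, the half of $s_3$ that misses $\gamma_3$, and the underpass at the end of that half. Viewed on the projection sphere, this is the configuration of Figure~\ref{fig:move}. One rerouting trades the crossing on $s_3$ for five crossings on the seeds. Lowering $s_3$ then leaves a seven-crossing bridge diagram of the trefoil with overpasses $s_1$ and $s_2$.

\begin{thebibliography}{99}

\bibitem{BBK}
S.~Baader, R.~Blair and A.~Kjuchukova, \emph{Coxeter groups and meridional rank of links}, Math. Ann. \textbf{379} (2021); arXiv:1907.02982.

\bibitem{BKO}
R.~Blair, A.~Kjuchukova and M.~Ozawa, \emph{The incompatibility of crossing number and bridge number for knot diagrams}, Discrete Math. \textbf{342} (2019); arXiv:1710.11327.

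\bibitem{BKP}
R.~Blair, A.~Kjuchukova and E.~Pfaff, \emph{The plain sphere number of a link}, Pacific J. Math. \textbf{342} (2026), no.~2, 217--233. Numbering refers to arXiv:2504.10517.

\bibitem{BKVV}
R.~Blair, A.~Kjuchukova, R.~Velazquez and P.~Villanueva, \emph{Wirtinger systems of generators of knot groups}, Comm. Anal. Geom. \textbf{28} (2020); arXiv:1705.03108.

\bibitem{CL}
J.-W.~Chung and X.-S.~Lin, \emph{On the bridge number of knot diagrams with minimal crossings}, arXiv:math/0301320.

\bibitem{Kirby}
R.~Kirby (ed.), \emph{Problems in low-dimensional topology}, in Geometric Topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2, Amer. Math. Soc., 1997.

\bibitem{Musick}
C.~Musick, \emph{Locally minimal bridge presentations of knots}, preprint (2026), arXiv:2609.06492.

\bibitem{RZ}
M.~Rost and H.~Zieschang, \emph{Meridional generators and plat presentations of torus links}, J. London Math. Soc. (2) \textbf{35} (1987), 551--562.

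\bibitem{ST}
M.~Scharlemann and M.~Tomova, \emph{Uniqueness of bridge surfaces for 2-bridge knots}, Math. Proc. Cambridge Philos. Soc. \textbf{144} (2008), 639--650.

\bibitem{Schultens}
J.~Schultens, \emph{Additivity of bridge numbers of knots}, Math. Proc. Cambridge Philos. Soc. \textbf{135} (2003), 539--544.

\end{thebibliography}

\end{document}
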